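\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Col}{\mathcal C}
\newcommand{\Gain}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\jk}{\langle k\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The gravity-capillary kinetic equation]{Sharp well-posedness for the kinetic equation of gravity-capillary waves in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the local Cauchy problem for the three-wave kinetic equation of gravity-capillary waves on the two-dimensional surface of deep water. The kernel is the physical one, and no symmetry, viscosity or cut-off is imposed.

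Among the spaces $\jk^{-M}W^{s,p}$ with $s\ge0$ and $1<p\le\infty$, the equation is locally well-posed exactly when $s=0$, $p=\infty$ and $M\ge5$. In all other cases, smooth data either undergo norm inflation or instantly develop a jump across a circle.

For pure capillary waves we obtain the same sharp decay threshold $M=5$, endpoint included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Ripples a few centimeters long feel both gravity and surface tension, and they exchange energy through resonant triads. Wave turbulence theory describes their spectrum by a quadratic kinetic equation. It goes back to V. Zakharov and N. Filonenko \cite{ZF} in the capillary limit, and to G. Valenzuela and M. Laing \cite{VL} in the presence of gravity. It is used to model short wind waves, see e.g. \cite{DK}.

For the cubic Schr\"odinger equation, Y. Deng and Z. Hani \cite{DH1,DH2} justified the kinetic approximation for as long as the kinetic equation has a regular solution. A similar program for water waves must begin by finding the spaces in which the kinetic equation can be solved. There has been recent progress on this question for one-dimensional surfaces, and for two-dimensional surfaces when one of the two restoring forces is dropped. To our knowledge, the case of a two-dimensional surface with both forces has remained open.

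We settle this case, and show that there is very little freedom in the choice of the space.

\subsection{The model}
\subsubsection{Definition}
Let $g\ge0$ be the ratio of gravity to surface tension. The dispersion relation is
\[
\omega(r)=\sqrt{gr+r^3},\qquad \omega(k)=\omega(|k|),\quad k\in\R^2 .
\]
Write $r_i=|k_i|$, $\omega_i=\omega(k_i)$ and $n_i=n(t,k_i)$. In suitable time units, the wave action spectrum $n\ge0$ obeys
\begin{equation}\label{KE}
\begin{aligned}
\partial_tn&=\Col[n],\qquad
\Col[n](k)=\int_{\R^4}\Big(\tfrac12\mathcal R(q,q',k)-\mathcal R(k,q,q')\Big)\,dq\,dq',\\
\mathcal R(k_1,k_2,k_3)&=V^2\,\delta(k_3-k_1-k_2)\,\delta(\omega_3-\omega_1-\omega_2)\,(n_1n_2-n_1n_3-n_2n_3).
\end{aligned}
\end{equation}
The kernel comes from the cubic part of the water wave Hamiltonian. With $L(q,q')=q\cdot q'+|q||q'|$, it is
\begin{equation}\label{kernel}
V^2=\frac{\omega_1\omega_2\omega_3}{r_1r_2r_3}S^2,\qquad
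S=\frac{r_3}{\omega_3}L(k_1,k_2)-\frac{r_2}{\omega_2}L(k_3,-k_1)-\frac{r_1}{\omega_1}L(k_3,-k_2).
\end{equation}
See \cite{Na,PZ} for the formal procedure leading to such equations.

If $n$ solves \eqref{KE} with parameter $g$, and $\lambda,K>0$, then
\begin{equation}\label{scaling}
\lambda\, n(\lambda K^5t,\,k/K)
\end{equation}
solves it with parameter $K^2g$. It is therefore enough to prove our theorems for $g=0$ and $g=1/8$. In the proofs we always take $0\le g\le1/8$, and the estimates of Section~\ref{sec:wp} are uniform in this range. An important role is played by the wavenumber
\[
\kappa:=\sqrt{2g}.
\]

\subsubsection{Prior works}
For $g=0$, T. Nguyen and M.-B. Tran \cite{NT} constructed global radial solutions in the presence of viscosity. J. Wang \cite{Wa} removed both the symmetry and the viscosity, locally in time. In dimension two, his theorem provides a solution for data that are $O(\jk^{-20})$, continuous in time with the weight $\jk^{6}$. His proof splits the collision operator into a dissipative part and a bounded part. This idea is due to Y. Pan and X. Wu \cite{PW}, who used it for the four-wave equation of pure gravity waves.

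Y. Deng, A. Ionescu and F. Pusateri \cite{DIP} proved that the pure gravity equation is well-posed in weighted Sobolev spaces. They also treated gravity-capillary waves on a \emph{one-dimensional} surface. There, bounded solutions exist and are unique, but smoothness is lost at once and the flow is discontinuous in weighted $L^\infty$. The papers \cite{DIP,Wa} are the closest to ours.

Sharp or almost sharp thresholds are known for several four-wave models. We mention the local theory of P. Germain, A. Ionescu and M.-B. Tran \cite{GIT}, the threshold on the growth of the kernel found by I. Ampatzoglou and T. L\'eger \cite{AL}, and the decay thresholds of X. Zhu \cite{Zhu}.

\subsection{Results}
\subsubsection{Statement}
Let $W^{s,p}_M$ be the space with norm $\|\jk^Mf\|_{W^{s,p}(\R^2)}$, where $W^{s,p}$ is the Sobolev--Slobodeckij space. We write $L^\infty_M=W^{0,\infty}_M$ and denote its norm by $\|\cdot\|_M$. Let $X_M\subset L^\infty_M$ be the closed subspace of functions such that $\jk^Mf(k)\to0$ as $|k|\to\infty$.

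\begin{theorem}\label{thm:main}
Let $g>0$, $s\ge0$, $1<p\le\infty$ and $M\in\R$.
\begin{enumerate}
\item[(i)] If $M\ge5$, every nonnegative $n^0\in L^\infty_M$ generates a unique solution of \eqref{KE}, bounded in $L^\infty_M$, for a time $T\gtrsim\|n^0\|_5^{-1}$. In $X_M$, the solution depends continuously on time and on the datum.
\item[(ii)] If $(s,p)\ne(0,\infty)$ or $M<5$, then \eqref{KE} is ill-posed in $Y=W^{s,p}_M$. Namely, for every $\varepsilon>0$ there are a nonnegative $n^0\in C_c^\infty$ and a time $t\in(0,\varepsilon)$ such that the solution exists on $[0,t]$ and
\begin{equation}\label{inflation}
\|n^0\|_Y<\varepsilon,\qquad \varepsilon^{-1}<\|n(t)\|_Y\le+\infty .
\end{equation}
\end{enumerate}
For $g=0$, part (i) holds unchanged. Part (ii) then holds if $s<1/p$, and also if $(s,p)=(0,\infty)$ and $M<5$.
\end{theorem}

This combines Theorems~\ref{thm:wp}, \ref{thm:infl} and \ref{thm:jump} below.

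The collision frequency grows like $|k|^{1/2}$, so $\Col$ is unbounded on $L^\infty_M$. We prove (i) by a comparison principle, applied to a variant of the splitting of \cite{PW,Wa}. It rests on sharp bounds for integrals over the resonant curves. These bounds are uniform in $g$, even though $\omega$ is not convex and one of the curves shrinks to a point at $|k|=\kappa$.

Two mechanisms are behind (ii). For $s<1/p$ or $M<5$, we use a nearly stationary spectrum concentrated along one resonant curve. It amplifies a small peak by an arbitrarily large factor. For $s\ge1/p$, $s>0$, we show that the second Picard iterate has a jump on the circle $|k|=\kappa$, and that the solution inherits it.

\subsubsection{Physical interpretation}
\begin{remark}
The exponent $5$ is critical for the scaling \eqref{scaling}. The Kolmogorov--Zakharov spectrum $|k|^{-17/4}$ of \cite{ZF} decays more slowly. Thus the weighted $L^\infty$ space with this tail lies in the ill-posed range.
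\end{remark}

\begin{remark}
A wave can decay into two others only if $|k|\ge\kappa$. At the threshold it decays into two copies of $k/2$, which is the resonance of Wilton ripples \cite{McG}. The resulting step in the collision frequency is a resonance Van Hove singularity, in the terminology of Y.-K. Shi and G. Eyink \cite{SE}. On a one-dimensional surface the collision frequency is unbounded at this wavenumber \cite{DIP}. In two dimensions it stays bounded, which is why the flow is continuous in $X_M$.
\end{remark}

\begin{remark}
The four-wave equations of \cite{GIT,DIP} have $L^2$-based local theories. By Theorem~\ref{thm:main}, the gravity-capillary equation has none in any polynomially weighted $H^s$, $s\ge0$. A rigorous derivation of \eqref{KE} for general smooth data will have to allow for a discontinuous limiting spectrum.
\end{remark}

\subsection{Parametrization}
A \emph{triad} is a triple of nonzero vectors such that
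\[
k_3=k_1+k_2,\qquad\omega_3=\omega_1+\omega_2,\qquad r_1\le r_2 .
\]
Every triad satisfies $r_2<r_3\le2r_2$. For $\{i,j,l\}=\{1,2,3\}$ and a function $F$ on triads, set
\begin{equation}\label{Ij}
I_j[F](k)=\int_{\{\text{triads with }k_j=k\}}F\,\frac{V^2}{|\nabla\omega(k_i)-\nabla\omega(k_l)|}\,d\mathcal H^1(k_i).
\end{equation}
Exchanging $i$ and $l$ does not change this integral. By the coarea formula, $\int I_j[F]\,dk$ is independent of $j$ for $F\ge0$. Hence the operators below are well defined on functions given almost everywhere.

Resolving the Dirac masses in \eqref{KE} gives
\[
\Col[n]=(I_3-I_2-I_1)[\,n_1n_2-n_1n_3-n_2n_3\,].
\]
Thus $\Col[n]=\Col[n,n]$, where $\Col[f,h]=\Gain[f,h]+\gamma[f]\,h$ and
\begin{align*}
\Gain[f,h]&=I_3[f_1h_2]+I_2[f_1h_3]+I_1[f_2h_3],\\
\gamma[f]&=I_1[f_3-f_2]+I_2[f_3-f_1]-I_3[f_1+f_2].
\end{align*}
Note that $\Col[f,h](k)$ only involves values of $h$ at wavenumbers at least $|k|/2$. Regrouping the terms displays the cancellation between gain and loss:
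\begin{equation}\label{regroup}
\begin{aligned}
\Col[f,h]={}&I_3[f_1(h_2-h_3)]+I_2[f_1(h_3-h_2)]\\
&-I_3[f_2h_3]+I_2[f_3h_2]+I_1[f_2h_3+(f_3-f_2)h_1].
\end{aligned}
\end{equation}

\subsection{Outline of the paper}
Section~\ref{sec:wp} contains the geometry of the triads and the local theory. Norm inflation is proved in Section~\ref{sec:infl}, and the formation of a jump in Section~\ref{sec:jump}. Appendix~\ref{app} shows that continuity in time can fail for data in $L^\infty_M\setminus X_M$.

\subsection{Notations}
The relation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. Constants may depend on $s,p,M$. We set $\jk=(1+|k|^2)^{1/2}$ and denote by $D(q,\rho)$ the disc with center $q$ and radius $\rho$. For functions of $k$, suprema, limits and inequalities are understood up to null sets. We fix an even function $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$.

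\section{Well-posedness for $M\ge5$}\label{sec:wp}

\subsection{Preliminary results}
We have $4\omega'(r)^2=g/r+9r-4gr/(g+r^2)$. Therefore, for positive $a\ne b$ with $4ab\ge g$,
\begin{equation}\label{mono}
4\,\frac{\omega'(a)^2-\omega'(b)^2}{a-b}=9-\frac g{ab}-\frac{4g(g-ab)}{(g+a^2)(g+b^2)}\in[1,10].
\end{equation}
Also $\frac12\le r\omega'/\omega\le\frac32$, so that $\omega'(r)\ge\sqrt r/2$ for all $r$. Together with \eqref{mono}, this gives
\begin{equation}\label{sizes}
\omega(r)\approx r^{3/2},\quad\omega'(r)\approx r^{1/2},\quad\omega''(r)\approx r^{-1/2}\qquad\text{if }4r^2\ge g .
\end{equation}
We also record the identity
\begin{equation}\label{half}
\omega(r)^2-4\omega(r/2)^2=\tfrac12r(r^2-\kappa^2).
\end{equation}

For collinear triads, part (i) of the next lemma is in \cite{DIP}. For $g=0$, part (v) is in \cite{Wa}.

\begin{lemma}\label{lem:geo}
Every triad has the following properties.
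\begin{enumerate}
\item[(i)] $r_1r_2\ge4g/9$ and $r_3\ge\kappa$. If $r_3=\kappa$, then $k_1=k_2$.
\item[(ii)] $r_3-r_2\approx\omega_1/\sqrt{r_3}$. In particular, $\omega_1\lesssim r_1\sqrt{r_3}$.
\item[(iii)] For $i\neq l$, we have $|k_i-k_l|/\sqrt{r_3}\lesssim|\nabla\omega(k_i)-\nabla\omega(k_l)|\lesssim\sqrt{r_3}$.
\item[(iv)] If $|k_1-k_2|\le r_3/4$, then $|k_1-k_2|^2\approx r_3^2-\kappa^2$.
\item[(v)] $V^2\lesssim r_3\,\omega_1^3/r_1$.
\item[(vi)] If $r_1=r_2$, then $V^2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $a,b>0$ and $\omega(a+b)\ge\omega(a)+\omega(b)$. Squaring gives $3ab(a+b)\ge2\omega(a)\omega(b)$. Since $(g+a^2)(g+b^2)\ge g(a+b)^2$, squaring again gives $9ab\ge4g$. This applies to $(a,b)=(r_2,r_1)$, because $r_1+r_2\ge r_3$.

Now start from this point and move along the curve $\omega(a)+\omega(b)=\omega_3$, increasing $b$ until $b=a$. As long as $a+b\ge r_3$ and $a>b$, we have $9ab\ge4g$, so \eqref{mono} gives
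\[
\frac{d(a+b)}{db}=1-\frac{\omega'(b)}{\omega'(a)}>0 .
\]
Hence $2b\ge r_3$ at the endpoint, that is, $\omega(2b)\ge2\omega(b)$. By \eqref{half}, $2b\ge\kappa$, and so
\[
\omega_3=2\omega(b)\ge2\omega(\kappa/2)=\omega(\kappa).
\]
In case of equality, $2b=\kappa=r_3$, so $a+b$ has not increased along the path. Then $r_1=r_2=r_3/2$, which means $k_1=k_2$.

(ii) Since $r_2\ge r_3/2\ge\kappa/2$, we can use \eqref{sizes} on $[r_2,r_3]$. The first claim follows from the mean value theorem, and the second from $r_3-r_2\le r_1$.

(iii) By (i), \eqref{mono} applies to any two distinct lengths among $r_1,r_2,r_3$. Thus $\omega'(r_i)\le\omega'(r_3)\lesssim\sqrt{r_3}$, and $|\omega'(r_i)-\omega'(r_l)|\gtrsim|r_i-r_l|/\sqrt{r_3}$. Moreover, $\omega'(r_i)\omega'(r_l)\gtrsim\sqrt{r_ir_l}\ge r_ir_l/r_3$. With $\hat k_i=k_i/r_i$, we obtain
\begin{align*}
|\nabla\omega(k_i)-\nabla\omega(k_l)|^2
&=(\omega'(r_i)-\omega'(r_l))^2+\omega'(r_i)\omega'(r_l)|\hat k_i-\hat k_l|^2\\
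&\gtrsim\frac{(r_i-r_l)^2+r_ir_l|\hat k_i-\hat k_l|^2}{r_3}=\frac{|k_i-k_l|^2}{r_3}.
\end{align*}

(iv) On the disc $D(k_3/2,r_3/8)$, wavenumbers are at least $3r_3/8\ge3\kappa/8$, so \eqref{sizes} applies. Both eigenvalues $\omega''$ and $\omega'/r$ of the Hessian of $\omega$ are therefore $\approx r_3^{-1/2}$ there. Taylor's formula at $k_3/2$ and \eqref{half} give
\[
\frac{|k_1-k_2|^2}{\sqrt{r_3}}\approx\omega_1+\omega_2-2\omega(r_3/2)=\omega(r_3)-2\omega(r_3/2)\approx\frac{r_3^2-\kappa^2}{\sqrt{r_3}}.
\]

(v) Let $d=r_3-r_2\in(0,r_1]$, $y=r_2+r_3-r_1$ and $\theta(r)=r/\omega(r)$. By the law of cosines,
\[
2L(k_1,k_2)=(r_1+d)y,\quad2L(k_3,-k_1)=(r_1-d)y,\quad2L(k_3,-k_2)=r_1^2-d^2 .
\]
Hence
\begin{equation}\label{S}
2S=y\Big(2d\,\theta(r_3)+(r_1-d)\big(\theta(r_3)-\theta(r_2)\big)\Big)-\theta(r_1)(r_1^2-d^2).
\end{equation}
Since $|\theta'|\le1/(2\omega)$, the first term is $O(d\sqrt{r_3})=O(\omega_1)$. The second is at most $r_1^3/\omega_1\le\omega_1$ in absolute value. So $|S|\lesssim\omega_1$, and we conclude using $\omega_2\omega_3/(r_2r_3)\approx r_3$.

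(vi) If $r_1=r_2$, then $\omega_3=2\omega_1$, and \eqref{S} becomes
\[
2S=\theta(r_3)\,(r_3^2+4r_1r_3-8r_1^2).
\]
The function $\omega(r)/r^{3/2}$ is nonincreasing, so $r_3/r_1\ge2^{2/3}>3/2$. This gives $S>0$.
\end{proof}

Since $\kappa\le1/2$, part (iv) implies
\begin{equation}\label{sep}
|k_1-k_2|\gtrsim r_3\qquad\text{if }r_3\ge3/4 .
\end{equation}

We can now bound the integrals over resonant curves.

\begin{lemma}\label{lem:avg}
For all $R,\rho>0$ and $q\in\R^2$,
\begin{align}
I_1\big[\one_{r_2\le R}\,\one_{D(q,\rho)}(k_i)\big](k)&\lesssim\rho R^2\min\{\jk^2,R|k|\},&&i=2,3,\label{avg1}\\
I_j\big[\one_{r_1\le R}\big](k)&\lesssim|k|^{1/2}\omega(R)^3,&&j=2,3.\label{avg2}
\end{align}
If $|e|=1$ and $0<w\le1/4$, then
\begin{equation}\label{avg3}
I_j\big[\one_{D(e,w)}(k_i)\big](k)\lesssim\jk\,w,\qquad i\ne j .
\end{equation}
\end{lemma}

\begin{proof}
We first claim that the curve described by $k_i$ in \eqref{Ij} has length $\lesssim\rho$ in any disc of radius $\rho$. Its intersections with lines form a semialgebraic family, with parameters $k$, $g$ and the line. In a semialgebraic family, the number of connected components is uniformly bounded (a consequence of \cite[Theorem 9.3.2]{BCR}). By Lemma~\ref{lem:geo}(iii), the curve is contained in a smooth one-dimensional manifold, apart from at most one point. So it meets almost every line in a bounded number of points, and the claim follows from the Cauchy--Crofton formula.

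By Lemma~\ref{lem:geo}(iii) and (v), the density in \eqref{Ij} is
\begin{equation}\label{density}
\lesssim\frac{r_3^{3/2}\,\omega_1^3}{r_1\,|k_i-k_l|}.
\end{equation}

If $j=1$, then $|k_3-k_2|=r_1=|k|$. For $r_2\le R$, Lemma~\ref{lem:geo}(ii) bounds \eqref{density} by $CR^2\omega_1^2/r_1=CR^2(g+|k|^2)$. We have $g+|k|^2\le\jk^2$, and also $g+|k|^2\lesssim R|k|$ by Lemma~\ref{lem:geo}(i). This proves \eqref{avg1}.

If $j=2$, then $|k_3-k_1|=|k|\approx r_3$. Since $\omega(r)^3/r$ is increasing, \eqref{density} is
\begin{equation}\label{density2}
\lesssim|k|^{1/2}\omega(R)^3/R\qquad\text{for }r_1\le R,
\end{equation}
and \eqref{avg2} follows. The same argument applies for $j=3$ on the part of the curve where $|k_1-k_2|\ge|k|/4$. On the remaining part, $r_1\approx|k|$ and $|k_1-k_2|\approx\ell:=(|k|^2-\kappa^2)^{1/2}$. There $k_1$ lies in a disc of radius $C\ell$ around $k/2$. The length $O(\ell)$ cancels the factor $1/\ell$ in \eqref{density}, which completes the proof of \eqref{avg2}.

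For $j=1$, \eqref{avg3} follows from \eqref{avg1} with $R=2$. For $j=2,3$, the triads involved have $r_1\le2$ and $r_3\ge3/4$. By \eqref{sep}, the bound \eqref{density2} holds for all of them with $R=2$, and the length is $O(w)$.
\end{proof}

\subsection{Bilinear bounds}
Define
\begin{align*}
N[f]&=\sum_{i\ne j}I_j[|f_i|],\\
\Lambda(f)&=\sup_k\Big(\jk^{-1}(I_2+I_3)[r_1|f_1|]+I_3[|f_2|]+I_2[|f_3|]+I_1[|f_2|+|f_3|]\Big).
\end{align*}
We call $\varphi:[0,\infty)\to(0,\infty)$ a \emph{weight of order $A$} if it is Lipschitz and $0\le-(1+r)\varphi'\le A\varphi$. We also write $\varphi$ for the function $\varphi(|k|)$. Examples are $1$ and $\jk^{-M}$ with $M\geq 0$.

\begin{lemma}\label{lem:bil}
Let $M\ge0$, and let $\varphi$ be a weight of order $A$. Then
\begin{gather}
N[f]\lesssim\jk\|f\|_4,\qquad N[f]\lesssim\jk^{1/2}\|f\|_5,\qquad\Lambda(f)\lesssim\|f\|_5,\label{Nf}\\
|\Gain[f,h]|+|\gamma[f]h|\lesssim\jk^{-M}N[f]\,\|h\|_M,\label{crude}\\
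|\Col[f,\varphi]|\le C_A\,\Lambda(f)\,\varphi .\label{barrier}
\end{gather}
\end{lemma}

\begin{proof}
Let $m\in\{4,5\}$, $\|f\|_m=1$ and $a\in\{0,1\}$. Summing over dyadic $R\ge1$, Lemma~\ref{lem:avg} gives
\begin{align*}
I_1[|f_2|+|f_3|]&\lesssim\jk^2\sum_{R\gtrsim\jk}R^{3-m}\lesssim\jk^{5-m},\\
I_3[|f_2|]+I_2[|f_3|]&\lesssim\jk^{-m}|k|^{1/2}\omega(k)^3\lesssim\jk^{5-m},\\
(I_2+I_3)[r_1^a|f_1|]&\lesssim\jk^{1/2}\sum_{R\lesssim\jk}R^{9/2+a-m}.
\end{align*}
This proves \eqref{Nf}. The bound \eqref{crude} holds because $h$ is only evaluated at wavenumbers at least $|k|/2$.

For \eqref{barrier} we use \eqref{regroup}. In its first line $r_2\approx r_3\approx|k|$ and $r_3-r_2\le r_1$, so
\[
|\varphi(r_2)-\varphi(r_3)|\le C_A\,r_1\jk^{-1}\varphi(|k|).
\]
In its second line, $\varphi$ is evaluated at wavenumbers at least $|k|$, where it is at most $\varphi(|k|)$.
\end{proof}

The last estimate yields a comparison principle. All evolution equations are understood in integral form, for almost every $k$.

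\begin{lemma}\label{lem:lin}
Let $f\ge0$ be measurable on $[0,T]\times\R^2$, with $\sup_t\|f(t)\|_5<\infty$ and $\Lambda(f(t))\le\Lambda$. Let $\varphi$ be a weight of order $A$ tending to $0$. Assume that $|h^0|\le a\varphi$ and $|J(t)|\le b(t)\varphi$, with $b$ bounded. Then the problem
\[
\partial_th=\Col[f,h]+J,\qquad h(0)=h^0,
\]
has exactly one bounded solution that tends to $0$ as $|k|\to\infty$, uniformly in $t$. It satisfies
\begin{equation}\label{lin}
|h(t)|\le\Big(a\,e^{C_A\Lambda t}+\int_0^te^{C_A\Lambda(t-\tau)}b(\tau)\,d\tau\Big)\varphi ,
\end{equation}
and it is nonnegative if $h^0$ and $J$ are.
\end{lemma}

\begin{proof}
Let $E(t,\tau)=\exp\int_\tau^t\gamma[f]$. The problem is equivalent to $h=h^\flat+\mathcal Kh$, where
\[
h^\flat(t)=E(t,0)h^0+\int_0^tE(t,\tau)J(\tau)\,d\tau,\qquad
\mathcal Kh(t)=\int_0^tE(t,\tau)\,\Gain[f,h](\tau)\,d\tau .
\]
The operator $\mathcal K$ preserves positivity.

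Let $u$ be the right-hand side of \eqref{lin}. By \eqref{barrier}, $\partial_tu\ge\Col[f,u]+|J|$, so $u\ge|h^\flat|+\mathcal Ku$. By induction, $\sum_{m\ge0}\mathcal K^m|h^\flat|\le u$. By dominated convergence, $h=\sum_m\mathcal K^mh^\flat$ is a solution. It has the stated bound and sign.

For uniqueness, let $h=\mathcal Kh$ be bounded and tend uniformly to $0$ at infinity. Let $\varepsilon>0$ and $v=\varepsilon e^{C_0\Lambda t}$. By \eqref{barrier} with $\varphi=1$, we have $v\ge\mathcal Kv$. Hence $z=(|h|-v)_+$ satisfies $z\le\mathcal Kz$. Now $z$ vanishes outside a bounded set of $k$, on which $N[f]$ is bounded. Gronwall's lemma gives $z=0$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Strong solutions}
\begin{definition}
A \emph{solution} of \eqref{KE} on $[0,T]$ is a measurable function $n\ge0$ with $\sup_t\|n(t)\|_5<\infty$ and
\[
n(t)=n^0+\int_0^t\Col[n(\tau)]\,d\tau,\qquad0\le t\le T .
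\]
It is \emph{strong} in a space $Y$ if $n\in C([0,T];Y)$.
\end{definition}

By \eqref{Nf} and \eqref{crude},
\begin{equation}\label{loss}
\|\Col[f,h]\|_4\lesssim\|f\|_4\|h\|_5 .
\end{equation}
In particular, every solution is Lipschitz in time with values in $L^\infty_4$.

\begin{theorem}\label{thm:wp}
Let $g\ge0$. There is $c>0$ such that, for every $R>0$ and every $n^0\ge0$ with $\|n^0\|_5\le R$, the equation \eqref{KE} has a solution on $[0,T]$, $T=c/R$. Solutions are unique. Moreover, for $t\le T$ and $M\ge5$:
\begin{enumerate}
\item[(i)] $\|n(t)\|_M\lesssim\|n^0\|_M$.
\item[(ii)] Two such solutions satisfy $\|n(t)-\tilde n(t)\|_4\lesssim\|n^0-\tilde n^0\|_4$.
\item[(iii)] If $n^0\in X_M$, then $n$ is strong in $X_M$. On this set of data, the map $n^0\mapsto n$ is continuous from $X_M$ to $C([0,T];X_M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf B$ be the set of measurable $f\ge0$ with $\sup_{t\le T}\|f(t)\|_5\le2R$. It is complete for the distance $\sup_t\|f-\tilde f\|_4$. For $f\in\mathbf B$, let $\Psi(f)$ be the solution of $\partial_th=\Col[f,h]$, $h(0)=n^0$, given by Lemma~\ref{lem:lin}.

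\underline{Stability:} We have $\Psi(f)\ge0$ and $\|\Psi(f)(t)\|_5\le e^{CRT}R\le2R$ if $c$ is small.

\underline{Contraction:} The difference $h=\Psi(f)-\Psi(\tilde f)$ solves
\[
\partial_th=\Col[f,h]+\Col[f-\tilde f,\Psi(\tilde f)],\qquad h(0)=0 .
\]
By \eqref{loss} and Lemma~\ref{lem:lin} with $\varphi=\jk^{-4}$,
\[
\sup_t\|h\|_4\le CRTe^{CRT}\sup_t\|f-\tilde f\|_4 .
\]
So $\Psi$ is a contraction for small $c$, and its fixed point is a solution.

\underline{Uniqueness and bounds:} Any two solutions satisfy
\[
\partial_t(n-\tilde n)=\Col[n,n-\tilde n]+\Col[n-\tilde n,\tilde n].
\]
Lemma~\ref{lem:lin}, \eqref{loss} and Gronwall's lemma give uniqueness and (ii). Lemma~\ref{lem:lin} with $f=n$ and $\varphi=\jk^{-M}$ gives (i).

\underline{Continuity:} Consider a set of data that is compact in $X_M$ and not reduced to $\{0\}$. Let $\mu(\rho)$ be the supremum of $\jk^Mn^0(k)$ over this set and over $|k|\ge\rho$. Then $\mu(\rho)\to0$. The function
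\[
\varphi(r)=\langle r\rangle^{-M}\sup_{\rho\ge0}\,\mu(\rho)\min\Big\{1,\frac{1+\rho}{1+r}\Big\}
\]
is a weight of order $2M+1$. It dominates all the data and is $o(r^{-M})$. By Lemma~\ref{lem:lin}, all the corresponding solutions are bounded by $C\varphi$, so their tails are uniformly small in $L^\infty_M$. On bounded sets of $k$, they are Lipschitz in time and in the datum, by \eqref{loss} and (ii). This proves (iii).
\end{proof}

In particular, a solution can be continued for as long as $\|n(t)\|_5$ stays bounded.

\section{Ill-posedness if $M<5$ or $s<1/p$}\label{sec:infl}

\begin{theorem}\label{thm:infl}
Let $g\ge0$. Let $Y=L^\infty_M$ with $M<5$, or $Y=W^{s,p}_M$ with $1<p<\infty$, $0\le s<1/p$ and $M\in\R$. Then the conclusion of Theorem~\ref{thm:main}(ii) holds in $Y$.
\end{theorem}

\subsection{Set-up}
Fix a unit vector $e$. By \eqref{half}, $\omega(2)>2\omega(1)$. Hence there is a unit vector $e'$ such that $(e,e',q_0)$, with $q_0=e+e'$, is a triad. We have $2^{2/3}\le|q_0|<2$, so $q_0$ and $e'$ are not parallel. By Lemma~\ref{lem:geo}(vi), $V^2>0$ at this triad. These facts hold uniformly for $g\in[0,1/8]$, by compactness.

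Let $\eta>0$ be a small absolute constant, and let $0<w\ll\eta$. Set
\[
U=D(q_0,\eta),\qquad D=D(e,w),\qquad\Phi_k(q)=\omega(q)-\omega(q-k)-\omega(k).
\]
There is an absolute constant $C_*$ such that $|\Phi_k-\Phi_e|\le C_*w$ on $U$ for all $k\in D$. For $H\ge1$, define a pump $P$ and a seed $B^0$ by
\[
P(q)=\chi\Big(\frac{|q-q_0|}\eta\Big)\,\chi\Big(\frac{\Phi_e(q)}{2C_*w}\Big),\qquad
B^0(k)=H\chi\Big(\frac{|k-e|}w\Big).
\]
Since $\nabla\Phi_e(q_0)=\nabla\omega(q_0)-\nabla\omega(e')\ne0$, the pump is supported in a curved strip of width $O(w)$. Throughout this section we assume that
\begin{equation}\label{regime}
g=1/8\qquad\text{or}\qquad0\le g\le w .
\end{equation}

We will use the following observation. If $r_1\ge3/4$, then $|k_2-k_1|\gtrsim1$ by \eqref{sep}, and $|k_3-k_1|=r_2\ge3/4$. Consequently:
\begin{equation}\label{two}
\text{if two vectors of a triad both lie in $U$, or both lie in $D$, they are $k_2$ and $k_3$.}
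\end{equation}

\subsection{Estimating the pump}
The pump is almost stationary, and it amplifies every mode in $D$.

\begin{lemma}\label{lem:pump}
There is an absolute constant $\gamma_0>0$ such that, for small $w$,
\[
\|\Col[P]\|_5\lesssim w\qquad\text{and}\qquad\gamma[P]\ge\gamma_0\ \text{ on }D .
\]
\end{lemma}

\begin{proof}
By \eqref{two}, only triads with $k_2,k_3\in\operatorname{supp}P$ contribute to $\Col[P]$. They have $r_1\le2\eta$. If $g=1/8$, Lemma~\ref{lem:geo}(i) excludes them for small $\eta$, so $\Col[P]=0$.

Suppose that $g\le w$. These triads satisfy $|\Phi_e(k_3)-\Phi_e(k_2)|\lesssim w$ and $\omega_3-\omega_2=\omega_1\le\sqrt{wr_1}+r_1^{3/2}$. By Taylor's formula,
\[
|\nabla\Phi_e(q_0)\cdot k_1|+|\nabla\omega(q_0)\cdot k_1|\lesssim w+\sqrt{wr_1}+\sqrt\eta\,r_1 ,
\]
with a constant independent of $\eta$. The two gradients are linearly independent, because $q_0$ and $e'$ are. So the left-hand side is $\gtrsim r_1$, and for small $\eta$ we get $r_1\lesssim w$. Now \eqref{avg1} and \eqref{avg2} give $|\Col[P]|\lesssim w$. Since $\Col[P]$ is supported in $|k|\le3$, the first claim follows.

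Let $k\in D$. Since $U\subset\{|q|>3/2\}$, the terms $I_2[P_1]$ and $I_3[P_1+P_2]$ vanish at $k$. Next, $|e+q_0|^2=1+2|q_0|^2\ge11/2$, so
\[
\omega(e+q_0)-\omega(e)-\omega(q_0)\ge(11/2)^{3/4}-3\,(9/8)^{1/2}>0 .
\]
Hence $I_1[P_2](k)=0$ as well, if $\eta$ is small. We are left with
\[
\gamma[P](k)=(I_1+I_2)[P_3](k)=\int_{\{\Phi_k=0\}}\frac{V^2\,P(q)}{|\nabla\Phi_k(q)|}\,d\mathcal H^1(q).
\]
By the implicit function theorem, the curve $\{\Phi_k=0\}\cap D(q_0,\eta/2)$ has length $\gtrsim\eta$. On it $|\Phi_e|\le C_*w$, so $P=1$. Also $V^2\approx1$ and $|\nabla\Phi_k|\approx1$ there. This proves the second claim.
\end{proof}

From now on $\eta$ is fixed.

\subsection{Estimating the remainder}
The seed may be much higher than the pump. What matters is that its integrals over resonant curves are of size $Hw$.

\begin{proposition}\label{prop:amp}
For every $T>0$ there is $\varepsilon_T>0$ with the following property. If \eqref{regime} holds and $Hw\le\varepsilon_T$, then the solution with datum $P+B^0$ exists on $[0,T]$, and
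\[
n(T,k)\ge He^{\gamma_0T/2}\qquad\text{for }k\in D(e,w/2).
\]
\end{proposition}

\begin{proof}
Let $n$ be the maximal solution. It is strong in $X_5$. Set
\[
B(t)=B^0\exp\int_0^t\gamma[n(\tau)]\,d\tau,\qquad h=n-P-B .
\]
Then $B$ is supported in $D$, and $n\ge B$ because $\Gain[n,n]\ge0$. The remainder satisfies $h(0)=0$ and
\begin{gather*}
\partial_th=\Col[n,h]+J,\\
J=\Col[P]+\Col[h,P]+\Col[B,P]+\Gain[P+h,B]+\Gain[B,B].
\end{gather*}
Let $\beta(t)=w\|B(t)\|_{L^\infty}$. By \eqref{avg3}, $N[B]\lesssim\jk\beta$. It follows that $\Lambda(B)\lesssim\beta$: in the first term of $\Lambda(B)$ we have $r_1\le2$, and the other terms vanish for $|k|>3$.

Consider an interval $[0,T']\subset[0,T]$ on which the solution exists and
\begin{equation}\label{boot}
\|h(t)\|_5+\beta(t)\le1 .
\end{equation}
On this interval $\Lambda(n)\lesssim1$, and $|\gamma[n]|\le N[n]\lesssim1$ on $D$. Hence $\beta(t)\le Hwe^{Ct}$.

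The source $J$ is supported in $|k|\le6$. By \eqref{Nf} and \eqref{crude},
\[
|\Col[h,P]|\lesssim\|h\|_5,\qquad|\Col[B,P]|\lesssim\beta .
\]
Also $|\Gain[P+h,B]|\le\|P+h\|_{L^\infty}N[B]\lesssim\beta$ for $|k|\le 6$. By \eqref{two}, $\Gain[B,B]=I_1[B_2B_3]$. This term vanishes unless $|k|\le2w$, so \eqref{avg1} gives $\Gain[B,B]\lesssim\beta^2$. Together with Lemma~\ref{lem:pump}, these bounds give
\[
\|J\|_5\lesssim w+\beta+\|h\|_5 .
\]
Lemma~\ref{lem:lin} with $f=n$, followed by Gronwall's lemma, now yields
\[
\|h(t)\|_5+\beta(t)\le C_THw\qquad\text{on }[0,T'].
\]

If $C_T\varepsilon_T\le1/2$, this improves \eqref{boot}. By continuity, the bound holds at all times $t\le T$ at which the solution exists. In particular $\|n(t)\|_5$ stays bounded, so the solution exists on all of $[0,T]$.

Finally, on $D$ we have
\[
\gamma[n]\ge\gamma[P]-N[h]-N[B]\ge\gamma_0/2
\]
if $\varepsilon_T$ is small enough. Since $n\ge B$, the claim follows.
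\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:infl}]
We may take $g\in\{0,1/8\}$. Given $\varepsilon$, we first choose $a>0$ small and then $T$ large.

\underline{Case 1: $Y=L^\infty_M$, $M<5$.} Take $H=1$ and $w=\varepsilon_T$. For large $K$ we have $g/K^2\le w$. Let $n$ be the solution of Proposition~\ref{prop:amp} with parameter $g/K^2$. By \eqref{scaling},
\[
\tilde n(t,k)=aK^{-M}n(aK^{5-M}t,\,k/K)
\]
solves \eqref{KE} with parameter $g$. Its datum is supported where $|k|\approx K$. At the time $t_*=T/(aK^{5-M})$, we obtain
\begin{equation}\label{final}
\|\tilde n(0)\|_Y\lesssim a,\qquad\|\tilde n(t_*)\|_Y\gtrsim ae^{\gamma_0T/2}.
\end{equation}
Moreover, $t_*\to0$ as $K\to\infty$.

\underline{Case 2: $Y=W^{s,p}_M$, $s<1/p$.} Take $H=w^{-1/p}$. Since $p>1$, we have $Hw\le\varepsilon_T$ for small $w$, and Proposition~\ref{prop:amp} applies. Both $P$ and $B^0$ are $O(w^{1/p})$ in $L^p$ and $O(w^{1/p-1})$ in $W^{1,p}$. They are supported in $|k|\le3$, so by interpolation
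\[
\|n(0)\|_Y\lesssim w^{1/p-s}.
\]
Define $p_*$ by $2/p_*=2/p-s$. The Sobolev embedding gives
\[
\|n(T)\|_Y\gtrsim\|n(T)\|_{L^{p_*}(D)}\gtrsim He^{\gamma_0T/2}w^{2/p-s}=e^{\gamma_0T/2}w^{1/p-s}.
\]
Let $\lambda=aw^{s-1/p}$ and $\tilde n(t)=\lambda n(\lambda t)$. Then \eqref{final} holds with $t_*=T/\lambda$, and $t_*\to0$ as $w\to0$.

In both cases the constants in \eqref{final} are independent of $a$, $T$, $K$ and $w$. This proves \eqref{inflation}.
\end{proof}

\section{Ill-posedness if $s\ge1/p$, $s>0$}\label{sec:jump}

In this section gravity is essential.

\begin{theorem}\label{thm:jump}
Let $g>0$, and let $n^0\in L^\infty_5$ be continuous and nonnegative. Assume that, for some $k_0$ with $|k_0|=\kappa$,
\[
F_0:=n^0(k_0/2)\,\big(n^0(k_0/2)-2n^0(k_0)\big)\ne0 .
\]
Then there is $c>0$ such that, for every small $t>0$, there is $\rho>0$ with
\begin{equation}\label{jump}
\frac{n(t,k)-n(t,k')}{F_0}\ge ct\qquad\text{for }k,k'\in D(k_0,\rho),\quad|k'|<\kappa<|k| .
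\end{equation}
In particular, $n(t)\notin W^{s,p}_{\rm loc}$ whenever $1<p\le\infty$, $s\ge1/p$ and $s>0$.
\end{theorem}

The hypothesis holds for every positive multiple of a smooth bump supported near $k_0/2$ and positive at that point. So this theorem gives the remaining cases of Theorem~\ref{thm:main}.

Let $F=n^0_1n^0_2-n^0_1n^0_3-n^0_2n^0_3$, so that $\Col[n^0]=I_3[F]-(I_1+I_2)[F]$.

\subsection{Continuity of $(I_1+I_2)[F]$}
This term is an integral over the curve
\[
\{q\ne0:\ \omega(k+q)-\omega(q)=\omega(k)\}.
\]
For $k$ near $k_0$, Lemma~\ref{lem:geo}(i) shows that $q$ and $k+q$ stay away from the origin on this curve. By Lemma~\ref{lem:geo}(iii), the gradient in $q$ of the defining function does not vanish there.

If we insert the cut-off $\chi(|q|/R)$, the integral is therefore continuous in $k$, by the implicit function theorem and a partition of unity. Since $|F|\lesssim\langle r_2\rangle^{-5}$, \eqref{avg1} shows that the error made is $O(R^{-2})$, uniformly near $k_0$. Hence $(I_1+I_2)[F]$ is continuous at $k_0$.

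\subsection{Lower bound for $I_3[F]$}
By Lemma~\ref{lem:geo}(i), $I_3[F](k')=0$ for $|k'|<\kappa$.

Now let $k\to k_0$ with $|k|>\kappa$. The triads with $k_3=k$ have $r_1\ge4g/(9|k|)$, so each of their limit points is a triad with $k_3=k_0$. By Lemma~\ref{lem:geo}(i), they converge uniformly to $(k_0/2,k_0/2,k_0)$. For $k$ close to $k_0$, we thus have $F/F_0\ge1/2$ on all of them. By Lemma~\ref{lem:geo}(vi), also $V^2\gtrsim1$.

Let $\ell=(|k|^2-\kappa^2)^{1/2}$. As in the proof of Lemma~\ref{lem:geo}(iv), the even function
\[
\xi\mapsto\omega(k/2+\xi)+\omega(k/2-\xi)
\]
has Hessian comparable to the identity for $|\xi|\le|k|/8$. The value $\omega(k)$ exceeds its minimum on this disc by an amount $\approx\ell^2$. The corresponding level set is a closed curve around $0$, on which $|\xi|\approx\ell$ and the gradient is $O(\ell)$. Its length is $\gtrsim\ell$, and half of it satisfies $r_1\le r_2$. We conclude that
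\[
I_3[F](k)/F_0\gtrsim1 .
\]

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:jump}]
By the last two subsections, there is $c>0$ such that
\[
\frac{\Col[n^0](k)-\Col[n^0](k')}{F_0}\ge3c
\]
for $k,k'$ near $k_0$ with $|k'|<\kappa<|k|$.

We have $\|n(t)-n^0\|_4=O(t)$. By Lemma~\ref{lem:bil},
\[
\Col[n(t)]-\Col[n^0]=\Col[n(t)-n^0,n(t)]+\Col[n^0,n(t)-n^0]=O(t),
\]
locally uniformly in $k$. Hence $n(t)=n^0+t\,\Col[n^0]+O(t^2)$ near $k_0$.

Take $t$ so small that the error term is at most $ct|F_0|/2$. Then take $\rho$ so small that the oscillation of $n^0$ on $D(k_0,\rho)$ is at most $ct|F_0|$. This gives \eqref{jump}.

In particular, $n(t)$ has no continuous representative, which settles the case $p=\infty$. For $1<p<\infty$, the $p$-th power of the $W^{1/p,p}$ seminorm of $n(t)$ on $D(k_0,\rho)$ is at least
\[
(ct|F_0|)^p\iint_{\substack{k,k'\in D(k_0,\rho)\\|k'|<\kappa<|k|}}\frac{dk\,dk'}{|k-k'|^3}=+\infty .
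\]
Since $W^{s,p}_{\rm loc}\subset W^{1/p,p}_{\rm loc}$ for $s\ge1/p$, the proof is complete.
\end{proof}

\appendix
\section{Oscillating tails}\label{app}

Theorem~\ref{thm:wp}(iii) does not extend from $X_M$ to $L^\infty_M$. To see this, we adapt the argument of Ampatzoglou and L\'eger \cite[Section 5]{AL}, in which an oscillating tail defeats the cancellation between gain and loss.

\begin{proposition}
Let $g\ge0$ and $M\ge5$. There is a smooth nonnegative $n^0\in L^\infty_M$ whose solution is not continuous at $t=0$ in $L^\infty_M$.
\end{proposition}

\begin{proof}
Let $\psi(k)=\chi(|k|-9/2)$, let $e$ be a unit vector, and set
\[
n^0(k)=\psi(k)+\sum_{m\ge3}4^{-mM}\chi(|k-4^me|).
\]
Let $k\in D(4^me,1/2)$ with $m$ large.

Suppose that a triad contains $k$ and lies entirely in $\operatorname{supp}n^0$. Since $r_3\le2r_2$, the vectors $k_2$ and $k_3$ belong to the same unit disc. Then $r_1\le2$, which is impossible. So $\Gain[n^0,n^0](k)=0$.

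Next, $\gamma[n^0]\le\Lambda(n^0)-I_2[\psi_1]$. By the intermediate value theorem, for each $r\in[4,5]$ there is a triad with $k_2=k$ and $r_1=r$. These triads therefore form a curve of length at least $1$. On it, $d\sqrt{r_3}=\frac23\omega_1+o(1)$ as $m\to\infty$, and \eqref{S} gives
\[
2S=\tfrac83\omega_1-r_1^3/\omega_1+o(1)\ge\tfrac53\omega_1+o(1).
\]
Thus $V^2\gtrsim|k|$. By Lemma~\ref{lem:geo}(iii), $I_2[\psi_1](k)\gtrsim|k|^{1/2}$. Altogether, for some $c>0$ and all large $m$,
\[
\Col[n^0](k)\le-2c\,2^m4^{-mM}.
\]

Assume that $n$ is continuous at $t=0$ in $L^\infty_M$. By Lemma~\ref{lem:bil},
\[
|\Col[n(t)]-\Col[n^0]|\lesssim\jk^{1/2-M}\|n(t)-n^0\|_M .
\]
So there is $\tau>0$, independent of $m$, such that $\Col[n(t)](k)\le-c\,2^m4^{-mM}$ for $t\le\tau$. Then
\[
n(\tau,k)\le4^{-mM}(1-c\tau2^m),
\]
which is negative for large $m$. This contradicts $n\ge0$.
\end{proof}

\end{document}
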